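\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\crit}{{2^\star}}

\title[Optimal constants in Aubin's inequality]{Both optimal constants in Aubin's improved Sobolev inequality on spheres of large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\sigma$ be the uniform probability measure on $\Sn$, $n\geq3$, and let $\crit=2n/(n-2)$. Aubin discovered that the Sobolev inequality
$$\|u\|_\crit^2\leq A\|\nabla u\|_2^2+B\|u\|_2^2$$
improves when the center of mass of $|u|^\crit\sigma$ is the origin. Under this constraint, it is necessary that $A\geq 2^{-2/n}\frac{4}{n(n-2)}$ and $B\geq1$. We show that both values can be taken simultaneously when $n$ is large, and that the only extremals are then the constants. This is the Sobolev counterpart of the Chang-Yang conjecture. For even functions we obtain the inequality for all $n\geq3$, which determines the second best constant of the real projective space.
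\end{abstract}

\maketitle

Let $\Sn$ be the unit sphere of $\R^{n+1}$, $n\geq 3$, and let $\sigma$ be its uniform probability measure. Integrals and norms refer to $\sigma$ unless another measure is specified. We denote by $H_1^2(\Sn)$ the space of functions in $L^2$ with gradient in $L^2$, and we set $\crit:=\frac{2n}{n-2}$. The sharp Sobolev inequality of Aubin \cite{Aubin76} reads
\begin{equation}\label{sob}
\|u\|_\crit^2\leq \frac{4}{n(n-2)}\|\nabla u\|_2^2+\|u\|_2^2\quad\hbox{for all }u\in H_1^2(\Sn).
\end{equation}
We say that $u$ is \emph{balanced} if $\int x\,|u|^\crit\,d\sigma=0$. In his work on prescribed scalar curvature, Aubin \cite{Aubin79} showed that for each $A>2^{-2/n}\frac{4}{n(n-2)}$ there is $B>0$ such that
\begin{equation}\label{AB}
\|u\|_\crit^2\leq A\|\nabla u\|_2^2+B\|u\|_2^2\quad\hbox{for all balanced }u\in H_1^2(\Sn).
\end{equation}
Two equal bubbles concentrating at antipodal points show that \eqref{AB} forces $A\geq 2^{-2/n}\frac{4}{n(n-2)}$. Constant functions show that it forces $B\geq1$.

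\medskip\noindent The problem we address is whether these two conditions are also sufficient. The answer is positive in large dimensions:

\begin{theorem}\label{main}
There exists $n_0$ such that, for all $n\geq n_0$ and all balanced $u\in H_1^2(\Sn)$,
\begin{equation}\label{opt}
\|u\|_\crit^2\leq 2^{-\frac2n}\,\frac{4}{n(n-2)}\|\nabla u\|_2^2+\|u\|_2^2 .
\end{equation}
Equality holds if and only if $u$ is constant.
\end{theorem}

\medskip\noindent When $n=2$, the corresponding statement for the Moser-Trudinger-Onofri inequality was conjectured by Chang-Yang \cite{CY87} and proved by Gui-Moradifam \cite{GM}. When $n\geq3$, the closest results treat one constant at a time. Chang-Yang \cite{CY91} obtained \eqref{AB} with $B=1$ and some unspecified $A<\frac{4}{n(n-2)}$. Frank-Jin-Wang-Xiong \cite{FJWX} recently reached the optimal $A$, with a constant $B$ that is not claimed to be optimal. To our knowledge, \eqref{opt} was not known in any dimension $n\geq3$. Related constrained inequalities are studied in Dolbeault-Esteban-Loss \cite{DELoss}, Hang-Wang \cite{HW} and Zhou-Zou \cite{ZZ}.

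\medskip\noindent We do not compute $n_0$, and for general balanced functions we leave the dimensions $3\leq n<n_0$ open. Even functions can be handled in every dimension. Let $K_n:=\frac{4}{n(n-2)}\omega_n^{-2/n}$ be the Euclidean Sobolev constant, $\omega_n$ being the volume of $\Sn$. Let $B_0(\RP^n)$ be the least $B$ such that $\|u\|_\crit^2\leq K_n\|\nabla u\|_2^2+B\|u\|_2^2$ on the standard projective space, endowed with its Riemannian measure. Hebey-Vaugon \cite{HV92} obtained the bound $B_0(\RP^n)\leq\frac{n+2}{n-2}\omega_n^{-2/n}$. We observe that Viana's isoperimetric theorem \cite{Viana} gives the exact value:
\begin{equation}\label{proj}
B_0(\RP^n)=\left(2/\omega_n\right)^{2/n}\quad\hbox{for all }n\geq3 .
\end{equation}
Equivalently, \eqref{opt} holds for all even $u$ and all $n\geq3$.

\medskip\noindent Our starting point is the scheme by which Jaber \cite{Jaber}, after Hebey-Vaugon \cite{HV96} and Druet \cite{Druet}, attains the best constant in the Hardy-Sobolev inequality. If the inequality fails, there is a minimizer below the concentration threshold. One cuts it off, applies the sharp model inequality, and uses the equation to turn the errors into $L^2$-terms, which are dominated by a large penalization $\alpha\int u^2$. Here the penalization is imposed by \eqref{opt}, but it grows linearly with $n$, so the dimension becomes the large parameter. The cut-off argument is Step 1.2 below. To make it work, we first move the constraint from $u$ to a potential, by the duality between Sobolev and spectral inequalities (see Dolbeault-Esteban-Laptev \cite{DELaptev}). We then combine it with a second variation along conformal maps and coordinate functions, as in Lawson-Simons \cite{LS} and Frank-Lieb \cite{FL}. As far as we recall, stability of minimizers is also used in recent work of Gui, Li, Wei and Ye on the Chang-Yang problem for Beckner's inequality.

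\medskip\noindent Section \ref{sec:min} studies the minimizers for every $n\geq3$. Theorem \ref{main} and \eqref{proj} are proved in Section \ref{sec:proof}. The Appendix contains the isoperimetric comparison needed for \eqref{proj}.

\section{Minimizers of a relaxed problem}\label{sec:min}

We fix $n\geq3$ and define
$$a:=\frac{n-2}{2},\quad \kappa:=2^{\frac2n},\quad \lambda_0:=\frac{n(n-2)}{4},\quad \lambda:=\kappa\lambda_0,\quad \tau:=\lambda-\lambda_0,$$
$$P(u):=\int\left(|\nabla u|^2+\lambda_0u^2\right)d\sigma,\qquad E(u):=P(u)+\tau\int u^2\,d\sigma .$$
The form $P$ is conformally invariant, and \eqref{sob} says that $P(u)\geq\lambda_0\|u\|_\crit^2$. Inequality \eqref{opt} is $E(u)\geq\lambda\|u\|_\crit^2$.

Let $\mathcal M$ be the set of Borel probability measures $\rho$ on $\Sn$ with $\int x\,d\rho=0$. We write $\rho_{ac}$ for the density of the absolutely continuous part of $\rho$, and we set
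$$N(\rho,u):=\int\rho_{ac}^{2/n}u^2\,d\sigma,\qquad \Lambda:=\inf\left\{E(u):\ \rho\in\mathcal M,\ u\in H_1^2(\Sn),\ N(\rho,u)=1\right\}.$$
H\"older's inequality gives $N(\rho,u)\leq\|u\|_\crit^2$, and the pair $(\sigma,1)$ is admissible. Hence $\lambda_0\leq\Lambda\leq\lambda$. By homogeneity,
\begin{equation}\label{basic}
E(v)\geq\Lambda N(\tilde\rho,v)\quad\hbox{for all }\tilde\rho\in\mathcal M\hbox{ and }v\in H_1^2(\Sn).
\end{equation}
A \emph{minimizer} is a pair $(\rho,u)$ with $\rho\in\mathcal M$, $u\geq0$, $N(\rho,u)=1$ and $E(u)=\Lambda$.

\begin{proposition}\label{exist}
If $\Lambda<\lambda$, then there is a minimizer.
\end{proposition}

\begin{proof}
Let $(\rho_k,u_k)$ be a minimizing sequence with $u_k\geq0$, and let $V_k:=(\rho_k)_{ac}^{2/n}$. Along a subsequence, $\rho_k\rightharpoonup\rho\in\mathcal M$, $V_k\rightharpoonup V$ in $L^{n/2}$, and $v_k:=u_k-u\to0$ weakly in $H_1^2$, strongly in $L^2$ and almost everywhere. By lower semicontinuity, $\int\varphi V^{n/2}d\sigma\leq\int\varphi\,d\rho$ for all continuous $\varphi\geq0$. Thus $V\leq\rho_{ac}^{2/n}$. Since $|v_k|^{\crit/2}\rightharpoonup0$ in $L^2$, we have $uv_k\to0$ in $L^{\crit/2}$. It follows that
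$$1\leq N(\rho,u)+\int V_kv_k^2\,d\sigma+o(1),\qquad E(v_k)=\Lambda-E(u)+o(1).$$
For any $p\in\Sn$ we have $1=\int(1+p\cdot x)\,d\rho\geq2\rho(\{p\})$. Given $\epsilon>0$, we may therefore choose finitely many smooth functions $\chi_j$ with $\sum\chi_j^2=1$ and $\rho(\operatorname{supp}\chi_j)<\frac12+\epsilon$. The same bound holds for $\rho_k$ when $k$ is large. H\"older's inequality and \eqref{sob} give
$$\int V_kv_k^2\,d\sigma\leq\frac{(\frac12+\epsilon)^{2/n}}{\lambda_0}\sum_jP(\chi_jv_k)=\frac{(1+2\epsilon)^{2/n}}{\lambda}E(v_k)+o(1).$$
We let $k\to\infty$, then $\epsilon\to0$, and we use \eqref{basic}:
$$1\leq N(\rho,u)+\frac{\Lambda-E(u)}{\lambda}\leq\frac{E(u)}{\Lambda}+\frac{\Lambda-E(u)}{\lambda}.$$
As $E(u)\leq\Lambda<\lambda$, this forces $E(u)=\Lambda$ and $N(\rho,u)=1$.
\end{proof}

\noindent In the rest of this section, $(\rho,u)$ is any minimizer, and $\Lambda=\lambda$ is allowed. We introduce the probability measures
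$$\nu:=\rho_{ac}^{2/n}u^2\sigma,\qquad \eta:=\|u\|_2^{-2}u^2\sigma .$$
Varying $v$ in \eqref{basic} shows that $u$ is a weak solution of
\begin{equation}\label{EL}
\Delta u+\lambda u=\Lambda\rho_{ac}^{2/n}u,\qquad\hbox{where }\Delta:=-\operatorname{div}\nabla .
\end{equation}
For any Lipschitz function $f$, testing \eqref{EL} with $f^2u$ gives
\begin{equation}\label{cut}
E(fu)=\int|\nabla f|^2u^2\,d\sigma+\Lambda\int f^2\,d\nu .
\end{equation}

\begin{proposition}\label{mult}
We have $\rho_{ac}>0$ almost everywhere, and $\nu=(1+\xi\cdot x)\rho$ for some $\xi\in\R^{n+1}$ with $|\xi|\leq1$.
\end{proposition}

\begin{proof}
The Green's function of $\Delta+\lambda$ is positive, so $u>0$ almost everywhere. By \eqref{basic}, for $0<\epsilon<1$,
$$1\geq N((1-\epsilon)\rho+\epsilon\sigma,u)\geq(1-\epsilon)^{2/n}+\epsilon^{2/n}\int_{\{\rho_{ac}=0\}}u^2\,d\sigma .$$
Since $2/n<1$, letting $\epsilon\to0$ proves the first assertion.

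Let $k$ be a bounded Borel function with $\int k\,d\rho=0$ and $\int kx\,d\rho=0$. For small $|\epsilon|$ we have $(1+\epsilon k)\rho\in\mathcal M$, hence $\int(1+\epsilon k)^{2/n}d\nu\leq1$. Therefore $\int k\,d\nu=0$. By linear algebra, $\nu=(\xi_0+\xi\cdot x)\rho$ for some $\xi_0\in\R$ and $\xi\in\R^{n+1}$. Integrating gives $\xi_0=1$. Finally $|\xi|\leq1$, because $\nu\geq0$ and $\rho$ has full support.
\end{proof}

\noindent After a rotation, we may assume that $\int x_ix_j\,d\rho=0$ for $i\neq j$. For $1\leq i\leq n+1$ we define
$$M_i:=\int x_i^2\,d\rho,\quad z_i:=\int x_i^2\,d\nu,\quad y_i:=\int x_i^2\,d\eta,\quad c_i:=\int x_i\,d\eta,$$
$$d_i:=\frac1\Lambda\int x_i^2|\nabla u|^2\,d\sigma,\qquad q_i:=\frac{1-M_i}{M_i}.$$
Proposition \ref{mult} ensures that $0<M_i<1$. We also set
$$\mu:=\frac{\lambda\|u\|_2^2}{\Lambda}\in(0,1],\qquad h:=\frac n2\left(1-\frac1\kappa\right),\qquad b:=h\mu=\frac{n\tau\|u\|_2^2}{2\Lambda}.$$
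These quantities satisfy
\begin{equation}\label{sums}
\sum_iM_i=\sum_iz_i=\sum_iy_i=1,\qquad\sum_id_i=1-\mu=\frac{\|\nabla u\|_2^2}{\Lambda},\qquad\frac b\tau=\frac{\mu}{a\kappa}.
\end{equation}
The next theorem gathers the information that minimality gives on these moments.

\begin{theorem}\label{moments}
Let $n\geq3$ and let $(\rho,u)$ be a minimizer. For every $i$ we have
\begin{gather}
z_i=\mu y_i+\frac\mu\lambda\big((n+1)y_i-1\big)+d_i,\label{Z}\\
0\leq y_i-c_i^2\leq\frac1\tau,\label{gap}\\
2bc_i=(1-M_i)\xi_i,\label{KW}\\
1+M_i-2z_i\geq2by_i\left(1-\frac1{4\tau}\right).\label{Poh}
\end{gather}
Moreover, for all $s\in\R$,
\begin{equation}\label{stab}
\frac b\tau(1-y_i)s^2-2(q_iz_i-2by_i)s+D_i\geq0,
\end{equation}
where $D_i:=\frac anq_i^2z_i+\frac{z_i}{M_i}-1+b(3y_i-1)$.
\end{theorem}

\subsection*{Proof of Theorem \ref{moments}} We fix $i$ and write $u_i:=\langle\nabla x_i,\nabla u\rangle$, so that $\sum_iu_i^2=|\nabla u|^2$. We have $|\nabla x_i|^2=1-x_i^2$. The vector field $X:=x_i\nabla x_i$ satisfies
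$$\operatorname{div}X=1-(n+1)x_i^2,\qquad\langle\nabla_{\nabla u}X,\nabla u\rangle=u_i^2-x_i^2|\nabla u|^2 .$$
In particular, an integration by parts gives
\begin{equation}\label{ipp}
2\int x_iu\,u_i\,d\sigma=\big((n+1)y_i-1\big)\|u\|_2^2 .
\end{equation}

\medskip\noindent{\bf Step 1.1:} We claim that \eqref{Z} holds.

\begin{proof}
Test \eqref{EL} with $x_i^2u$, use \eqref{ipp} and divide by $\Lambda$.
\end{proof}

\medskip\noindent{\bf Step 1.2:} We claim that \eqref{gap} holds.

\begin{proof}
We cut the sphere into two parts, as is done for the second Yamabe invariant in Ammann-Humbert \cite{AH}. Let $m$ be a median of $x_i$ with respect to $\rho$, and let $f$ be either $(x_i-m)_+$ or $(x_i-m)_-$. Then $\rho(\{f>0\})\leq\frac12$. Using $\Lambda\leq\lambda$, H\"older's inequality and \eqref{sob}, we get
$$\Lambda\int f^2\,d\nu\leq\lambda\,2^{-2/n}\|fu\|_\crit^2\leq P(fu)=E(fu)-\tau\int f^2u^2\,d\sigma .$$
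By \eqref{cut}, this means that $\tau\int f^2d\eta\leq\int|\nabla f|^2d\eta$. Adding the two choices of $f$ gives $\tau\int(x_i-m)^2d\eta\leq1$. The claim follows, since $y_i-c_i^2$ is the variance of $x_i$ under $\eta$.
\end{proof}

\medskip\noindent{\bf Step 1.3:} We claim that \eqref{KW} and \eqref{stab} hold.

\begin{proof}
Write $x=(x',x_i)$, where $x'$ collects the other coordinates. For small $|\epsilon|$, define
$$\Phi(x):=\frac{(\sqrt{1-\epsilon^2}\,x',\,x_i+\epsilon)}{1+\epsilon x_i},\quad j:=\frac{\sqrt{1-\epsilon^2}}{1+\epsilon x_i},\quad k:=\frac{(1+\epsilon x_i)(1-\epsilon x_i/M_i)}{1-\epsilon^2}.$$
The map $\Phi$ is a conformal diffeomorphism of $\Sn$ which multiplies lengths by $j$. The first moments of $\rho$ vanish and its matrix of second moments is diagonal. Hence $\int k\,d\rho=1$ and $\int\Phi k\,d\rho=0$, that is, $\tilde\rho:=\Phi_*(k\rho)\in\mathcal M$.

Let $f:=1-\epsilon sx_i$ and define $v$ by $j^a\,(v\circ\Phi)=fu$. Conformal invariance and a change of variables give
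$$P(v)=P(fu),\qquad\int v^2\,d\sigma=\int j^2f^2u^2\,d\sigma,\qquad N(\tilde\rho,v)=\int k^{2/n}f^2\,d\nu .$$
We insert these in \eqref{basic}, use \eqref{cut} and multiply by $\frac{n}{2\Lambda}$:
\begin{equation}\label{var}
\frac b\tau(1-y_i)s^2\epsilon^2+b\int(j^2-1)f^2\,d\eta-\frac n2\int(k^{2/n}-1)f^2\,d\nu\geq0 .
\end{equation}
Uniformly on $\Sn$, we have
\begin{align*}
(j^2-1)f^2&=-2\epsilon x_i+\epsilon^2\left(3x_i^2-1+4sx_i^2\right)+O(\epsilon^3),\\
\frac n2(k^{2/n}-1)f^2&=-\epsilon q_ix_i+\epsilon^2\left(1-\frac{x_i^2}{M_i}-\frac anq_i^2x_i^2+2sq_ix_i^2\right)+O(\epsilon^3).
\end{align*}
The coefficient of $\epsilon$ in \eqref{var} must vanish, so $2bc_i=q_i\int x_i\,d\nu$. By Proposition \ref{mult}, $\int x_i\,d\nu=M_i\xi_i$, and \eqref{KW} follows. The coefficient of $\epsilon^2$ must be nonnegative, which is \eqref{stab}.
\end{proof}

\medskip\noindent{\bf Step 1.4:} We claim that \eqref{Poh} holds.

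\begin{proof}
This time let $Tx:=(x',e^\epsilon x_i)$, $\Phi(x):=Tx/|Tx|$ and $k:=|Tx|/\int|Tx|\,d\rho$. Since $T$ is linear, $\tilde\rho:=\Phi_*(k\rho)\in\mathcal M$. The family $\Phi$ is the flow of $X$, and we denote its Jacobian by $J$. For $v:=u\circ\Phi^{-1}$ we have $N(\tilde\rho,v)=\int k^{2/n}J^{1-2/n}d\nu$. After the change of variables, $E(v)$ is also a smooth function of $\epsilon$. At $\epsilon=0$,
\begin{align*}
\frac{d}{d\epsilon}N(\tilde\rho,v)&=\frac2n(z_i-M_i)+\left(1-\frac2n\right)\big(1-(n+1)z_i\big),\\
\frac1\Lambda\frac{d}{d\epsilon}E(v)&=1-(n+1)(d_i+\mu y_i)+2d_i-\frac2\Lambda\int u_i^2\,d\sigma .
\end{align*}
By \eqref{basic}, these two numbers are equal. By \eqref{Z} and \eqref{ipp}, we have $d_i+\mu y_i=z_i-\frac2\Lambda\int x_iu\,u_i\,d\sigma$. Eliminating $d_i$ and completing the square, we obtain
\begin{align*}
\frac2n(1+M_i-2z_i)&=\frac2\Lambda\int\left(u_i^2-(n-1)x_iu\,u_i+\lambda x_i^2u^2\right)d\sigma\\
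&\geq\frac2\Lambda\left(\lambda-\frac{(n-1)^2}{4}\right)\|u\|_2^2\,y_i .
\end{align*}
As $\lambda-\frac{(n-1)^2}{4}=\tau-\frac14$, this is \eqref{Poh}.
\end{proof}

\noindent Steps 1.1 to 1.4 together prove Theorem \ref{moments}.

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Suppose that the conclusion of Theorem \ref{main} fails for infinitely many $n$. We let $n\to\infty$ along these dimensions. The letter $C$ denotes positive constants independent of $n$ and $i$, and the terms $o(1)$ are uniform in $i$. From the definitions,
$$h<\ln2,\qquad h\to\ln2,\qquad\frac{\lambda}{n^2}\to\frac14,\qquad\frac\tau n\to\frac{\ln2}{2}.$$

\medskip\noindent{\bf Step 2.1:} We claim that in each of these dimensions there is a minimizer $(\rho,u)$ with $u$ nonconstant.

\begin{proof}
If $\Lambda<\lambda$, Proposition \ref{exist} provides a minimizer. It is nonconstant, because a constant $u$ satisfies $E(u)=\lambda\|u\|_\crit^2\geq\lambda N(\rho,u)$.

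Assume now that $\Lambda=\lambda$. If $v$ is balanced and $\|v\|_\crit=1$, then $\rho:=|v|^\crit\sigma\in\mathcal M$ and $N(\rho,v)=1$. So \eqref{opt} follows from \eqref{basic}. The conclusion of Theorem \ref{main} can then fail only through a nonconstant extremal $v$, and $(|v|^\crit\sigma,|v|)$ is the required minimizer.
\end{proof}

\noindent We apply Theorem \ref{moments} to this minimizer. Let $t_i:=1/q_i=M_i/(1-M_i)$. Taking $s=\gamma q_i$ in \eqref{stab} and multiplying by $t_i^2$, we get for all $\gamma\in\R$
\begin{equation}\label{R}
\frac{\mu(1-y_i)}{a\kappa}\gamma^2-2\gamma(z_i-2bt_iy_i)+\left(\frac an+t_i\right)z_i-t_i^2\,\Gamma_i\geq0,
\end{equation}
where $\Gamma_i:=1-z_i+b-3by_i$. We define $L:=\{i:\ M_i>2/5\}$. This set has at most two elements.

\medskip\noindent{\bf Step 2.2:} We claim that
\begin{equation}\label{small}
z_i\leq\frac{C\mu}{n}\ \hbox{ and }\ y_i\leq\frac Cn\ \hbox{ for }i\notin L,\qquad\sum_{i\notin L}z_i\leq\left(1+\frac Cn\right)\mu .
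\end{equation}

\begin{proof}
Let $i\notin L$. Then $t_i\leq\frac23$, so that $2ht_i<\frac{19}{20}$, $3ht_i^2<1$ and $\frac an+t_i+t_i^2<2$. By \eqref{Z}, $\mu y_i\leq z_i+\mu/\lambda$. Hence
$$z_i-2bt_iy_i\geq\frac{z_i}{20}-\frac\mu\lambda,\qquad\left(\frac an+t_i\right)z_i-t_i^2\,\Gamma_i\leq3z_i+\frac\mu\lambda .$$
With $\gamma=40$, inequality \eqref{R} gives $z_i\leq C\mu/n$, and then $y_i\leq C/n$.

We return to \eqref{R} with $\gamma=\frac12$. The two bounds just proved yield
$$\frac{z_i}{2}\leq\frac{\mu}{2(n-2)}+\frac{C\mu}{n}\,t_i .$$
Since $t_i\leq\frac53M_i$, summing over $i\notin L$ proves the last inequality of \eqref{small}.
\end{proof}

\medskip\noindent{\bf Step 2.3:} We claim that $L$ is empty when $n$ is large.

\begin{proof}
Assume that $L\neq\emptyset$ along a subsequence, and let $i\in L$. Then $q_i<\frac32$, and the numbers $q_i$, $1-M_i$ and $M_i(1-M_i)$ are comparable up to absolute constants. Proposition \ref{mult} gives
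$$z_i-M_i=-\int(1-x_i^2)\,\xi\cdot x\,d\rho\leq1-M_i .$$
By \eqref{gap} and \eqref{KW}, $by_i\leq b|c_i|+b/\tau\leq q_i/2+b/\tau$. As soon as $\tau\geq6$, it follows that
$$D_i\leq\frac34q_i+q_i+\frac32q_i+\frac{3b}{\tau}-b\leq4q_i-\frac b2 .$$
Taking $s=0$ in \eqref{stab} gives $D_i\geq0$. Therefore $b\leq8q_i$. The discriminant of \eqref{stab} is nonpositive, so $(q_iz_i-2by_i)^2\leq32q_i^2/\tau$. Thus
\begin{equation}\label{l1}
2by_i=q_i\,(z_i+o(1)).
\end{equation}
We insert \eqref{l1} in \eqref{Poh}. Since $2+q_i=(1+M_i)/M_i$, we get $z_i\leq M_i+o(q_i)$, that is,
\begin{equation}\label{l2}
1-z_i\geq(1-M_i)(1+o(1)).
\end{equation}
By \eqref{gap}, \eqref{KW} and $b\leq 8q_i$, we also have $4b^2y_i=(1-M_i)^2\xi_i^2+o(q_i^2)$. Combined with \eqref{l1}, this gives
\begin{equation}\label{l3}
2bz_i=M_i(1-M_i)\left(\xi_i^2+o(1)\right).
\end{equation}

Let $Z:=\sum_{i\in L}z_i$. It follows from Step 2.2 that
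\begin{equation}\label{l4}
b\geq(\ln2+o(1))(1-Z).
\end{equation}
Summing \eqref{l3} over $L$ and using $|\xi|\leq1$, we find $2bZ\leq\frac14+o(1)$. Since $\ln2>\frac23$, we deduce that $Z(1-Z)<\frac3{16}$ for large $n$. Hence either $Z<\frac14$ or $Z>\frac34$. We rule out the second possibility in two cases.

\medskip\noindent{\it Case 2.3.1: $L=\{i\}$.} Here $Z=z_i$. Relations \eqref{l2}, \eqref{l3} and \eqref{l4} give
$$(2\ln2+o(1))(1-M_i)Z\leq(1-M_i)(1+o(1)).$$
So $Z\leq\frac1{2\ln2}+o(1)<\frac34$.

\medskip\noindent{\it Case 2.3.2: $L$ has two elements.} Then $M_i<\frac35$ and $q_i>\frac23$ for $i\in L$. By \eqref{l1}, \eqref{gap} and \eqref{KW}, we have $z_i=M_ic_i\xi_i+o(1)$. Since $\sum c_i^2\leq1$ and $|\xi|\leq1$, we get $Z\leq\frac35+o(1)<\frac34$.

\medskip\noindent In both cases $Z<\frac14$, and \eqref{l4} gives $b>\frac12$ for large $n$. Using \eqref{l1} and $1/M_i=1+q_i$, we obtain for $i\in L$
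$$0\leq D_i\leq z_i\left(\frac{q_i^2}{2}+1+\frac52q_i\right)-1-b+o(1)\leq\frac14\cdot\frac{47}{8}-\frac32+o(1)=-\frac1{32}+o(1).$$
This is impossible, and the claim is proved.
\end{proof}

\medskip\noindent{\bf Step 2.4:} We now conclude. For large $n$, the bounds \eqref{small} hold for every $i$, and in particular $\Gamma_i\geq\frac12$. We write $t_i=\frac1n+\theta_i$. The function $M\mapsto M/(1-M)$ is convex and $\sum M_i=1$, so $\sum\theta_i\geq0$. For a family $(w_i)$, we denote its deviation from the mean by $\hat w_i:=w_i-\frac1{n+1}\sum_lw_l$.

With $\gamma=a/n$, inequality \eqref{R} takes the form
\begin{equation}\label{quad}
\alpha_i+\left(\beta_i-\frac1{n+1}\right)\theta_i-\Gamma_i\theta_i^2\geq0,
\end{equation}
where
\begin{align*}
\alpha_i&:=\frac{a\mu(1-y_i)}{\kappa n^2}-\frac anz_i+\frac1n\left(z_i+\frac{4ab}{n}y_i\right)-\frac{\Gamma_i}{n^2},\\
\beta_i&:=z_i+\frac{4ab}{n}y_i-\frac{2\Gamma_i}{n}+\frac1{n+1}=\frac{n+2}{n}\hat z_i+\frac{2(n+1)}{n}b\,\hat y_i .
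\end{align*}
We have $\sum\Gamma_i=n+2ab$ and $\frac1\kappa+\frac{2h}{n}=1$. So \eqref{sums} gives the exact identity
$$\sum_i\alpha_i=\frac an\left(\frac\mu\kappa+\frac{2b}{n}-1\right)=-\frac an(1-\mu).$$
We sum \eqref{quad} over $i$, using $\sum\theta_i\geq0$ and $\beta_i\theta_i-\frac12\theta_i^2\leq\frac12\beta_i^2$. By \eqref{Z}, $\hat z_i=\mu(1+\frac{n+1}{\lambda})\hat y_i+\hat d_i$. Therefore
\begin{equation}\label{key}
\frac an(1-\mu)\leq\frac12\sum_i\beta_i^2\leq C\sum_i\left(\mu\,\hat y_i^{\,2}+\hat d_i^{\,2}\right).
\end{equation}

It remains to estimate the right-hand side. By \eqref{Z} and \eqref{small}, $0\leq d_i\leq z_i+\mu/\lambda\leq C/n$. Hence
\begin{equation}\label{e1}
\sum_i\hat d_i^{\,2}\leq\sum_id_i^2\leq\frac Cn(1-\mu).
\end{equation}
By \eqref{ipp} and the Cauchy-Schwarz inequality, $(n+1)^2\|u\|_2^2\,\hat y_i^{\,2}\leq4y_i\int u_i^2\,d\sigma$. Summing over $i$ and using $y_i\leq C/n$, we get
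\begin{equation}\label{e2}
\mu\sum_i\hat y_i^{\,2}\leq\frac{C\lambda}{n(n+1)^2}\cdot\frac{\|\nabla u\|_2^2}{\Lambda}\leq\frac Cn(1-\mu).
\end{equation}
Since $a=\frac{n-2}{2}$ and $1-\mu=\|\nabla u\|_2^2/\Lambda$, inequalities \eqref{key}, \eqref{e1} and \eqref{e2} yield
$$(C-n)\int|\nabla u|^2\,d\sigma\geq0 .$$
For large $n$ this forces $u$ to be constant, contradicting Step 2.1. Theorem \ref{main} is proved.\qed

\medskip\noindent{\bf Proof of \eqref{proj}.} Here we use Riemannian measures. Let $\Sigma$ be the round $n$-sphere of curvature $\kappa$. It has the same volume $V:=\omega_n/2$ as $\RP^n$. Given $u\in H_1^2(\RP^n)$, let $u^*$ be the radially decreasing function on $\Sigma$ which is equimeasurable with $|u|$. By Lemma \ref{iso} and the P\'olya-Szeg\H{o} argument (see Ilias \cite{Ilias}), we have $\|\nabla u^*\|_2\leq\|\nabla u\|_2$. We rescale \eqref{sob} to $\Sigma$ and apply it to $u^*$. This gives
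$$\|u\|_\crit^2\leq K_n\|\nabla u\|_2^2+V^{-2/n}\|u\|_2^2 .$$
Constant functions give equality, so $B_0(\RP^n)=V^{-2/n}$.\qed

\section{Appendix}

We use the following theorem of Viana \cite{Viana}, due to Ritor\'e-Ros \cite{RR} when $n=3$. For each volume in $(0,V)$, the least perimeter in $\RP^n$ is attained by a tubular neighborhood of a totally geodesic $\RP^k$, for some $0\leq k\leq n-1$.

\begin{lemma}\label{iso}
Let $n\geq3$. The perimeter of a subset of $\RP^n$ is at least that of a geodesic ball of $\Sigma$ with the same volume.
\end{lemma}

\begin{proof}
Consider a family of balls or tubes whose boundary has area $F(r)^{n-1}$ at radius $r$. As a function of the enclosed volume $v$, the quantity $F^n$ has second derivative $nF''(r)/F(r)^{n-1}$. We call this function $\psi$ for balls in $\Sigma$, and $\psi_k$ for tubes around $\RP^k$. We must show that $\psi_k\geq\psi$ on $(0,V)$. On $\Sigma$ we have $F''=-\kappa F$, so $\psi''=-n\kappa\psi^{(2-n)/n}$.

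Let first $1\leq k\leq n-2$, and set $\delta:=k/(n-1)$. Then $F$ is a multiple of $(\cos r)^\delta(\sin r)^{1-\delta}$ on $(0,\pi/2)$, and
$$-\frac{F''}{F}=1+\delta(1-\delta)(\tan r+\cot r)^2\geq1+\frac{4(n-2)}{(n-1)^2}\geq1+\frac2n\geq\kappa .$$
Thus $\psi_k''\leq-n\kappa\psi_k^{(2-n)/n}$. Both $\psi_k$ and $\psi$ vanish at $0$ and at $V$. At a negative minimum of $\psi_k-\psi$ we would have $\psi_k''<\psi''$, which is impossible. So $\psi_k\geq\psi$.

When $k=0$, the tubes are isometric to balls of the unit sphere. The corresponding function $\bar\psi$ on $[0,2V]$ is concave and vanishes at $0$. By scaling, $\psi(v)=\frac12\bar\psi(2v)\leq\bar\psi(v)=\psi_0(v)$. The case $k=n-1$ follows by taking complements.
\end{proof}

\end{document}
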